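\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\oDelta}{\bar{\Delta}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mmod}{\operatorname{-mod}}
\newcommand{\proj}{\operatorname{-proj}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
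\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title[Uniqueness of tensor product categorifications]{A short proof of the uniqueness of tensor product categorifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Losev and Webster that a tensor product of irreducible highest weight modules over a Kac-Moody algebra has a unique {\bf tensor product categorification}, and that its simple objects form the tensor product crystal.

For uniqueness, we write down a generating family of objects and show by a dimension count that they are projective. This replaces categorical splitting. For the crystal, we observe that two perfect bases related by a triangular matrix have the same crystal operators. This replaces the Ext vanishing theorem used in earlier proofs.
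\end{abstract}
\maketitle

\section{Introduction}

Categorical actions of a Kac-Moody algebra $\g$, as developed by Chuang and Rouquier \cite{CR}, Khovanov and Lauda \cite{KL} and Rouquier \cite{Rou}, are very rigid. An irreducible integrable module of highest weight $\nu$ has essentially one categorification, given by the cyclotomic KLR algebra $R^\nu$.

For a tensor product $V=V_1\otimes\cdots\otimes V_n$ of such modules, with highest weights $\bnu=(\nu_1,\dots,\nu_n)$, the Grothendieck group no longer determines the category. Webster \cite{Web} constructed one candidate, the category $\Cat(\bnu)$ of modules over a diagram algebra $T^\bnu$. Losev and Webster \cite{LW} then axiomatized its stratification in the notion of a {\bf tensor product categorification} (\S\ref{ss:def}). The simple objects $L(\bla)$ of any such category are labeled by the product $B(\nu_1)\times\cdots\times B(\nu_n)$ of the crystals of the factors. Our purpose is to reprove their main theorem \cite[Theorems 6.1 and 7.2]{LW}.

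\begin{itheorem}[Thm.~\ref{thm:unique}, Thm.~\ref{thm:crystal}]\label{thm:main}
Let $\Cat$ be a tensor product categorification of $V_1\otimes\cdots\otimes V_n$.
\begin{enumerate}
\item There is a strongly equivariant equivalence $\Cat\cong\Cat(\bnu)$ which preserves the labels of simple objects, and hence the stratification.
\item The map $\bla\mapsto L(\bla)$ is an isomorphism from the tensor product crystal $B(\nu_1)\otimes\cdots\otimes B(\nu_n)$ to the crystal of simple objects of $\Cat$.
\end{enumerate}
\end{itheorem}

The proof of (1) in \cite{LW} rests on the categorical splitting of \cite{LosII}. One makes a quotient and a subcategory of $\Cat$ into tensor product categorifications with $n-1$ factors, which requires showing that the left and right adjoints of a truncated functor are isomorphic. One also needs to know that $\Cat^{opp}$ satisfies the axioms. The proof of (2) rests on an Ext vanishing theorem generalizing that of \cite{LosI}. The later treatments known to us use or adapt these arguments: see \cite{BLW} and \cite{Wan} for uniqueness, and \cite{Lee} for crystals.

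We need none of these steps. From \cite{LW} we keep the overall plan, which is in the spirit of Soergel \cite{Soe}: embed the projectives of $\Cat$ in $R^{\nu_1+\cdots+\nu_n}\mmod$ and identify the image. To produce projectives, we start from the highest weight object and repeatedly apply a functor $F_i$ followed by a truncation $\tau_k$ to the first $k$ factors. The main point is that $\tau_kF_iP$ is again projective. We deduce this from a single inequality between the dimension of a Hom space and the Euler form. The comparison of left and right adjoints is then needed only in the Grothendieck group, where it says that a weight zero vector killed by $e\in\sl_2$ is killed by $f$.

Part (2) is independent of (1), and is linear algebra. The classes of simple objects form a perfect basis in the sense of Berenstein and Kazhdan \cite{BK}, who showed that the crystal of such a basis is unique up to isomorphism. We show that triangularity determines the isomorphism, and then compare with the classical basis of $\sl_2$-tensor products by non-crossing brackets (cf.\ \cite{FK}).

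No lemma of \cite{LW} is used. Besides generalities on abelian categories, we quote the four standard facts on categorical actions listed in \S\ref{ss:actions}, none of which concerns tensor products. As in \cite{LW}, we also quote Webster's theorem that $\Cat(\bnu)$ satisfies the axioms; this serves only to name the unique category.

\section{Standardly stratified categories}

\subsection{Definition}
Fix a field $\K$. Let $\Cat$ be a direct sum of categories of finite dimensional modules over finite dimensional $\K$-algebras. Let $L(\la)$, $\la\in\Lambda$, be its simple objects, assumed absolutely simple, and let $P(\la)$ be their projective covers. We write $[\Cat]$ for the complexified Grothendieck group.

Let $\Xi$ be a poset in which each element is comparable to only finitely many others, and let $\varrho\colon\Lambda\to\Xi$ have finite fibers. We say that $L(\la)$ {\bf lies over} $\varrho(\la)$. This defines Serre subcategories $\Cat_{<\xi}\subset\Cat_{\leqslant\xi}$, with quotient $\Cat_\xi$, and we put $\gr\Cat=\bigoplus_\xi\Cat_\xi$. Following \cite[\S2.1]{LW}, we call $\Cat$ {\bf standardly stratified} if two conditions hold.
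\begin{itemize}
\item Each quotient functor $\Cat_{\leqslant\xi}\to\Cat_\xi$ has an exact left adjoint $\Delta=\Delta_\xi$. We write $\oDelta(\la)$ and $\Delta(\la)$ for its values on the simple object of $\Cat_{\varrho(\la)}$ labeled by $\la$ and on the projective cover of that simple object.
\item There is an epimorphism $P(\la)\to\Delta(\la)$ whose kernel is filtered by objects $\Delta(\mu)$ with $\varrho(\mu)>\varrho(\la)$.
\end{itemize}
Let $\Cat^{\oDelta}$ consist of the objects having a filtration with sections of the form $\Delta_\xi(M)$; such a section is said to lie over $\xi$. Let $\Cat^\Delta\subset\Cat^{\oDelta}$ consist of those filtered by objects $\Delta(\la)$.

The object $\oDelta(\la)$ contains $L(\la)$ once, and its other composition factors lie over smaller elements. Thus $\Delta$ induces an isomorphism $[\gr\Cat]\cong[\Cat]$. Writing $[\Cat]_\xi$ for the image of $[\Cat_\xi]$, we have
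\begin{equation}\label{eq:tri}
[L(\la)]\in[\oDelta(\la)]+\textstyle\bigoplus_{\xi<\varrho(\la)}[\Cat]_\xi .
\end{equation}

\subsection{Truncation}
The two lemmas of this subsection are well known. Let $\Omega\subset\Xi$ be a {\bf coideal}, that is, an upward closed subset. For $X\in\Cat$, let $\tau_\Omega X$ be the sum of the images of all maps $P(\la)\to X$ with $\varrho(\la)\in\Omega$. This is a subfunctor of the identity and it preserves epimorphisms. It vanishes on $X$ exactly when $X$ has no composition factor over $\Omega$.

\begin{Lem}\label{lem:trunc}
Let $X$ have a filtration with sections $\Delta_\xi(M)$. Then $\tau_\Omega X$ is filtered by those sections that lie over $\Omega$, and $X/\tau_\Omega X$ by the others.
\end{Lem}
\begin{proof}
Let $\xi\in\Omega$ and $\tau_\Omega N=0$. The object $\Delta_\xi(M)$ is a quotient of a sum of $P(\la)$'s with $\varrho(\la)=\xi$, so $\tau_\Omega\Delta_\xi(M)=\Delta_\xi(M)$ and $\Hom(\Delta_\xi(M),N)=0$. Choose this presentation by applying $\Delta_\xi$ to a projective cover of $M$. Its kernel is then filtered by sections over $\Omega$, so $\Ext^1(\Delta_\xi(M),N)=0$ as well. On the other hand, $\tau_\Omega$ kills the sections not over $\Omega$. We can therefore reorder the filtration so that the sections over $\Omega$ are at the bottom, and they then make up $\tau_\Omega X$.
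\end{proof}

Note that the $\Delta(\la)$ with $\varrho(\la)=\xi$ are indecomposable projectives in $\Cat_{\leqslant\xi}$. So an object filtered by them is their direct sum.

\begin{Lem}\label{lem:kernel}
The kernel of an epimorphism $X\to X'$ between objects of $\Cat^\Delta$ lies in $\Cat^\Delta$, and its sections are among those of $X$.
\end{Lem}
\begin{proof}
Choose a maximal $\xi$ over which $X$ has a composition factor, and let $\Omega=\{\xi'\geqslant\xi\}$. Then $\tau_\Omega X\to\tau_\Omega X'$ is an epimorphism between sums of $\Delta(\la)$'s over $\xi$. It splits, so its kernel is also such a sum. Now apply the snake lemma, and induction on length to $X/\tau_\Omega X\to X'/\tau_\Omega X'$.
\end{proof}

\subsection{A criterion for projectivity}\label{ss:euler}
Assume that the classes of projectives span each $[\Cat_\xi]$. Then the $[\Delta(\la)]$ with $\varrho(\la)=\xi$ form a basis of $[\Cat]_\xi$. By triangularity, the $[P(\la)]$ with $\varrho(\la)\in\Omega$ form a basis of $\bigoplus_{\xi\in\Omega}[\Cat]_\xi$, for any coideal $\Omega$. So there is a bilinear {\bf Euler form} $\chi$ on $[\Cat]$ with $\chi(P,N)=\dim\Hom(P,N)$ for $P$ projective; we omit the brackets around classes inside $\chi$. It is integral on $\Cat^\Delta\times\Cat$. By \eqref{eq:tri}, for any coideal $\Omega$,
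\begin{equation}\label{eq:orth}
\chi([\Cat]_\xi,[\Cat]_{\xi'})=0\qquad\text{if }\xi\in\Omega\text{ and }\xi'\notin\Omega.
\end{equation}

\begin{Prop}\label{prop:criterion}
Let $X\in\Cat^\Delta$ have all its sections over a coideal $\Omega$. If
\[\dim\Hom(X,\oDelta(\la))\leqslant\chi(X,\oDelta(\la))\qquad\text{whenever }\varrho(\la)\in\Omega,\]
then $X$ is projective.
\end{Prop}
\begin{proof}
Let $P\to X$ be a projective cover, and suppose that its kernel $K$ is nonzero. By Lemma \ref{lem:kernel}, $K\in\Cat^\Delta$, with sections over $\Omega$. Choose a section $\Delta(\la)$ of $K$ with $\xi=\varrho(\la)$ minimal. Put $N=\oDelta(\la)$, and consider the coideal $\Omega'=\{\xi'\not\leqslant\xi\}$. The quotient $K/\tau_{\Omega'}K$ is the direct sum of the sections over $\xi$, so there is an epimorphism $K\to N$.

For any section $\Delta(\mu)$ of $K$, the kernel of $P(\mu)\to\Delta(\mu)$ has its sections over $\Omega'$, by the minimality of $\xi$. So \eqref{eq:orth} gives
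\[\chi(\Delta(\mu),N)=\dim\Hom(P(\mu),N)\geqslant\dim\Hom(\Delta(\mu),N).\]
Summing over the sections, $\chi(K,N)\geqslant\dim\Hom(K,N)$. Hence
\[\dim\Hom(P,N)=\chi(X,N)+\chi(K,N)\geqslant\dim\Hom(X,N)+\dim\Hom(K,N),\]
and so the restriction $\Hom(P,N)\to\Hom(K,N)$ is onto. The epimorphism $K\to N$ thus extends to $P$. This is impossible, because $K\subset\operatorname{rad}P$ must map into $\operatorname{rad}N$.
\end{proof}

\section{Tensor product categorifications}

\subsection{Categorical \texorpdfstring{$\g$}{g}-actions}\label{ss:actions}
Let $\g$ be a symmetrizable Kac-Moody algebra with simple roots $\al_i$ and Chevalley generators $e_i,f_i$, $i\in I$. We fix the polynomials $Q_{ij}$ defining its KLR algebra, as in \cite[\S3.1]{LW}; they enter only through the facts quoted below.

A {\bf categorical $\g$-action} is meant in the sense of Rouquier \cite{Rou}. It consists of a weight decomposition, exact functors $F_i$ with exact right adjoints $E_i$, and an action of the KLR algebra on the powers of $F=\bigoplus F_i$, such that Rouquier's commutation maps are invertible. All our actions are integrable, and the dot $y$ on $F_i$ is nilpotent on each object. A functor $\eta$ is {\bf strongly equivariant} if it comes with isomorphisms $F_i\eta\cong\eta F_i$ that respect the KLR actions and induce isomorphisms $\eta E_i\cong E_i\eta$.

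For a dominant weight $\omega$, the algebra $R^\omega$ is the quotient of the KLR algebra by the relations $y_1^{\al^\vee_{i_1}(\omega)}e(i_1,\dots,i_m)=0$. We identify left and right modules by the usual anti-involution. We will use the following facts.
\begin{itemize}
\item[(A1)] The functors $E_i$ and $F_i$ are biadjoint \cite[5.16]{Rou}. In particular, they preserve projectives.

\item[(A2)] Restriction $E_i$ and induction $F_i$ define a categorical action on $R^\omega\mmod$, and $[R^\omega\mmod]$ is the irreducible module of highest weight $\omega$ \cite{KK,Web}. The crystal of simple $R^\omega$-modules is $B(\omega)$ \cite{LV}.

\item[(A3)] Suppose that $\Cat$ has a categorical action with all weights $\leqslant\nu$, and that its weight $\nu$ part is $\operatorname{Vect}_\K$, with simple object $\VV$. Then the summands of sums of the projectives $F^m\VV$ form a category strongly equivariantly equivalent to $R^\nu\proj$ (\cite[\S5.1]{Rou}, \cite[4.25]{RouQH}). Passing to modules,
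\[\pi=\textstyle\bigoplus_m\Hom(F^m\VV,\bullet)\colon\Cat\to R^\nu\mmod\]
is a strongly equivariant Serre quotient functor. It is an equivalence if $[\Cat]$ is irreducible.

\item[(A4)] For a simple object $L$, the heads $\te_iL$ of $E_iL$ and $\tf_iL$ of $F_iL$ are simple or zero, and $\te_i,\tf_i$ are inverse to each other where nonzero. If $m$ is maximal with $E_i^mL\neq0$, then $e_i^m[L]=m!\,[\te_i^mL]$ \cite[5.20]{CR}.
\end{itemize}

\subsection{Definition}\label{ss:def}
Let $V_j$ be the irreducible integrable module with highest weight $\nu_j$ and highest weight vector $v_j$. Put
\[V=V_1\otimes\cdots\otimes V_n,\qquad v=v_1\otimes\cdots\otimes v_n,\qquad \nu=\nu_1+\cdots+\nu_n.\]
A {\bf tensor product categorification} of $V$ \cite[\S3.2]{LW} is a standardly stratified category $\Cat$ with a categorical $\g$-action, subject to the following axioms.
\begin{itemize}
\item[(TPC1)] The elements of $\Xi$ are the tuples $\bmu=(\mu_1,\dots,\mu_n)$ with $\mu_j$ a weight of $V_j$. We have $\bmu\geqslant\bmu'$ when $\mu_1+\cdots+\mu_j\leqslant\mu'_1+\cdots+\mu'_j$ for all $j$, with equality for $j=n$.

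\item[(TPC2)] There is a categorical $\g^{\oplus n}$-action on $\gr\Cat$, by functors ${}_jE_i$ and ${}_jF_i$, whose weight categories are the $\Cat_\bmu$. We have $[\gr\Cat]\cong V$ as $\g^{\oplus n}$-modules, and $\Cat_\bnu\cong\operatorname{Vect}_\K$.

\item[(TPC3)] For $M\in\Cat_\bmu$, the object $E_i\Delta(M)$ has a filtration with sections $\Delta({}_jE_iM)$, and $F_i\Delta(M)$ has one with sections $\Delta({}_jF_iM)$, where $j=1,\dots,n$.
\end{itemize}
In \cite{LW} the field $\K$ is taken to be infinite, but we make no use of this. Webster proved that $\Cat(\bnu)=T^\bnu\mmod$ is a tensor product categorification \cite[\S\S4--5]{Web}.

From now on, $\Cat$ is a tensor product categorification of $V$. Let $\VV$ be its simple object over $\bnu$, which has weight $\nu$, and let $\pi\colon\Cat\to R^\nu\mmod$ be the functor of (A3). Both $\Cat^{\oDelta}$ and $\ker\pi$ are stable under $E_i$ and $F_i$.

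\subsection{Labeling}
We identify $[\Cat]=[\gr\Cat]=V$ so that $[\VV]=v$. By (TPC3), the functors $E_i,F_i$ induce the usual operators $e_i,f_i$ on $V$. The subspace $[\Cat]_\bmu$ is the $\g^{\oplus n}$-weight space $V_\bmu$. The classes of the projectives ${}_{j_m}F_{i_m}\cdots{}_{j_1}F_{i_1}\VV$ span $[\gr\Cat]$, so \S\ref{ss:euler} applies.

By (A3) for $\g^{\oplus n}$, the category $\gr\Cat$ is that of modules over $R^{\nu_1}\otimes\cdots\otimes R^{\nu_n}$. This gives the labeling $\Lambda=B(\nu_1)\times\cdots\times B(\nu_n)$. For $\la\in B(\nu_j)$, let $b_\la\in V_j$ be the class of the corresponding simple $R^{\nu_j}$-module. For $\bla=(\la_1,\dots,\la_n)$, the vector $b_\bla=b_{\la_1}\otimes\cdots\otimes b_{\la_n}=[\oDelta(\bla)]$ does not depend on $\Cat$, and \eqref{eq:tri} becomes
\begin{equation}\label{eq:lead}
[L(\bla)]\in b_\bla+\textstyle\bigoplus_{\bmu<\varrho(\bla)}V_\bmu .
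\end{equation}

\section{Double centralizer property}

\subsection{Socles of standard objects}
The next result is \cite[Proposition 5.2]{LW}, where it is proved using splitting. We give a direct proof. Its case $j=1$ is the argument given there, and the idea of moving tensor factors to extremal weights is taken from the splitting construction.

\begin{Prop}\label{prop:socle}
If $\pi S=0$ and $N\in\Cat^{\oDelta}$, then $\Hom(S,N)=0$.
\end{Prop}
\begin{proof}
Otherwise some simple $L$ with $\pi L=0$ embeds in an object of $\Cat^{\oDelta}$. Take such an $L$ of maximal weight; then $E_iL=0$ for all $i$. Since $L$ is simple, it embeds in $\Delta(M)$ for a simple $M\in\Cat_\bmu$, and $\bmu\neq\bnu$ because $\pi\VV\neq0$.

Let $j$ be the first index with $\mu_j\neq\nu_j$. As $V_j$ is irreducible, $M'={}_jE_iM$ is nonzero for some $i$. By adjunction, $M$ embeds in ${}_jF_iM'$. We fix this $i$ and drop it from the notation. Put
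\[r_l=\al^\vee(\nu_l),\qquad r=r_1+\cdots+r_{j-1},\qquad G={}_{j-1}F^{r_{j-1}}\cdots{}_1F^{r_1}.\]
Thus $G$ moves each of the first $j-1$ factors from $\nu_l$ to $\nu_l-r_l\al$, where it is killed by ${}_lF$.

\emph{Step 1: $\Delta(GM)$ embeds in $F^{r+1}\Delta(M')$.}
For $M''$ in any stratum, the sections $\Delta({}_lFM'')$ of $F\Delta(M'')$ lie over elements of $\Xi$ that decrease as $l$ increases. By Lemma \ref{lem:trunc}, $\Delta({}_lFM'')$ is therefore a subobject of $F\Delta(M'')$ whenever ${}_{l'}FM''=0$ for all $l'<l$. Applying this $r+1$ times gives $\Delta({}_jFGM')\hookrightarrow F^{r+1}\Delta(M')$. Finally, $GM$ embeds in $G\,{}_jFM'\cong{}_jFGM'$, and $\Delta$ is exact.

\emph{Step 2: some simple subobject $K$ of $F^rL$ embeds in $\Delta(GM)$.}
Consider the coideal
\[\Omega=\{\bmu'\mid\mu'_1+\cdots+\mu'_{j-1}\leqslant\nu_1+\cdots+\nu_{j-1}-r\al\}.\]
The object $F^r\Delta(M)$ has sections $\Delta({}_{l_r}F\cdots{}_{l_1}FM)$. Such a section lies over $\Omega$ only if all the indices are less than $j$. If it is also nonzero, each $l<j$ occurs at most $r_l$ times, hence exactly $r_l$ times. So $\tau_\Omega F^r\Delta(M)$ is filtered by copies of $\Delta(GM)$.

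Since $L\in\Cat_{\leqslant\bmu}$, we have $[L]=u\otimes u'$ with $u=v_1\otimes\cdots\otimes v_{j-1}$ and $u'\neq0$. The component of $f^r[L]$ in $\bigoplus_{\bmu'\in\Omega}V_{\bmu'}$ is $f^ru\otimes u'$, which is nonzero as $u$ has $\sl_2$-weight $r$. By \eqref{eq:lead}, $\tau_\Omega F^rL\neq0$. Any simple subobject $K$ of $\tau_\Omega F^rL\subset\tau_\Omega F^r\Delta(M)$ embeds in one of the sections $\Delta(GM)$.

Together, the two steps give $\Hom(E^{r+1}K,\Delta(M'))\neq0$, so $E^{r+1}F^rL\neq0$. But $e[L]=0$ implies $e^{r+1}f^r[L]=0$, a contradiction.
\end{proof}

\subsection{Closed objects}
Call $X\in\Cat$ {\bf closed} if $\Hom(S,X)=\Ext^1(S,X)=0$ for all $S\in\ker\pi$. By the general theory of quotient categories \cite[III.2]{Gab}, for closed $X$ and arbitrary $N$ we have
\begin{equation}\label{eq:closed}
\pi\colon\Hom(N,X)\xrightarrow{\ \sim\ }\Hom(\pi N,\pi X).
\end{equation}
The object $\VV$ is closed, since objects of $\ker\pi$ have no component of weight $\nu$.

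\begin{Cor}\label{cor:closed}
If $X\in\Cat^{\oDelta}$ is closed, then so is $\tau_\Omega F_iX$, for any coideal $\Omega$.
\end{Cor}
\begin{proof}
The object $F_iX$ is closed because $\Ext^p(S,F_iX)=\Ext^p(E_iS,X)$. Its quotient by $\tau_\Omega F_iX$ lies in $\Cat^{\oDelta}$ by Lemma \ref{lem:trunc}. Now use Proposition \ref{prop:socle} in the long exact sequence for $\Hom(S,\bullet)$.
\end{proof}

\section{Proof of the uniqueness theorem}

\subsection{Main result}
Applied with $\Cat'=\Cat(\bnu)$, the following is part (1) of Theorem \ref{thm:main}.

\begin{Thm}\label{thm:unique}
Any two tensor product categorifications $\Cat,\Cat'$ of $V$ are related by a strongly equivariant equivalence that preserves the labels of simple objects.
\end{Thm}

We need some notation for the first $k$ factors, where $1\leqslant k\leqslant n$. The set $\Omega_k=\{\bmu\mid\mu_j=\nu_j\text{ for all }j>k\}$ is a coideal. Write $\tau_k=\tau_{\Omega_k}$, and let $\Cat^{[k]}\subset\Cat^{\oDelta}$ consist of the objects filtered by sections over $\Omega_k$. Their classes span
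\[V^{[k]}=V_1\otimes\cdots\otimes V_k\otimes v_{k+1}\otimes\cdots\otimes v_n .\]
We give this space the $\g$-module structure of $V_1\otimes\cdots\otimes V_k$. Its raising operators are the restrictions of the $e_i$, and we denote its lowering operators by $f_i^{[k]}$. By (TPC3) and Lemma \ref{lem:trunc}, $\Cat^{[k]}$ is stable under $E_i$ and $\tau_kF_i$, and
\[[\tau_kF_iN]=f_i^{[k]}[N]\qquad\text{for }N\in\Cat^{[k]}.\]

Put $R^{[k]}=R^{\nu_1+\cdots+\nu_k}$. Each of these algebras is a quotient of the next, so we have full subcategories $R^{[1]}\mmod\subset\cdots\subset R^{[n]}\mmod=R^\nu\mmod$. The restriction functor $E_i$ is the same on all of them. We denote the induction functor of $R^{[k]}\mmod$ by $F_i^{[k]}$.

For a word $w=((i_1,k_1),\dots,(i_m,k_m))$ with $m\geqslant0$ and $k_1\leqslant\cdots\leqslant k_m$, define
\[X_w=\tau_{k_m}F_{i_m}\cdots\tau_{k_1}F_{i_1}\VV,\qquad
Y_w=F^{[k_m]}_{i_m}\cdots F^{[k_1]}_{i_1}\K,\qquad
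x_w=f^{[k_m]}_{i_m}\cdots f^{[k_1]}_{i_1}v .\]
Here $\K=\pi\VV$ is the module with no strands. The modules $Y_w$, which also appear in the description of $\Cat(\bnu)$ in \cite[\S3.5]{LW}, and the vectors $x_w=[X_w]$ do not depend on $\Cat$.

\begin{Prop}\label{prop:proj}
Each $X_w$ is projective and closed, and $\pi X_w\cong Y_w$.
\end{Prop}

\subsection{Truncated functors}
We will use the following fact twice.

\begin{Lem}\label{lem:sl2}
A linear map between locally finite $\sl_2$-modules that commutes with $h$ and $e$ also commutes with $f$.
\end{Lem}
\begin{proof}
We may assume that both modules are finite dimensional. The map is then a weight zero vector killed by $e$ in a finite dimensional module, so it is killed by $f$.
\end{proof}

\begin{Lem}\label{lem:euler}
For $x,x'\in V^{[k]}$ we have $\chi(f_i^{[k]}x,x')=\chi(x,e_ix')$.
\end{Lem}
\begin{proof}
The vector $f_ix'-f_i^{[k]}x'$ lies in $\bigoplus_{\bmu\notin\Omega_k}V_\bmu$. So (A1) and \eqref{eq:orth} give
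\[\chi(e_ix,x')=\chi(x,f_ix')=\chi(x,f_i^{[k]}x').\]
Moreover, distinct $\g$-weight spaces are orthogonal. Thus $x\mapsto\chi(x,\bullet)$ is a weight preserving map from $V^{[k]}$ to its contragredient module which commutes with $e_i$. By Lemma \ref{lem:sl2} it commutes with the lowering operators, and this is the claim.
\end{proof}

\begin{Lem}\label{lem:pi}
Let $N\in\Cat^{[k]}$.
\begin{enumerate}
\item The module $\pi N$ belongs to $R^{[k]}\mmod$.
\item We have $\pi(\tau_kF_iN)\cong F_i^{[k]}\pi N$. In particular, $\pi(\tau_kF_iN)$ is isomorphic to a quotient of $\pi(F_iN)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) We must show that $y^a$ kills $\Hom(F_{i_m}\cdots F_{i_2}F_i\VV,N)$, where $y$ is the dot on the first functor $F_i$ and $a=\al_i^\vee(\nu_1+\cdots+\nu_k)$. By adjunction, and since $\Cat^{[k]}$ is stable under the $E$'s, we may assume that $m=1$ and that $N$ has weight $\nu-\al_i$. Then $E_iN\cong\VV^{\oplus s}$ for some $s$. The unit $N\to F_iE_iN\cong(F_i\VV)^{\oplus s}$ becomes injective after applying $E_i$, hence after applying $\pi$. Its image lies in $(\tau_kF_i\VV)^{\oplus s}$, because $\tau_kN=N$. Finally, $\pi(\tau_kF_i\VV)$ has dimension $a$, as $e_if_i^{[k]}v=av$. So the nilpotent operator $y$ satisfies $y^a=0$ on it, and therefore on $\pi N$.

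(2) For $M,M'\in R^{[k]}\mmod$, applying (A1) to both $R^\nu\mmod$ and $R^{[k]}\mmod$ gives natural isomorphisms
\[\Hom(M',F_iM)\cong\Hom(E_iM',M)\cong\Hom(M',F_i^{[k]}M).\]
So $F_i^{[k]}M$, which by the definition of induction is a quotient of $F_iM$, is also isomorphic to the largest submodule of $F_iM$ lying in $R^{[k]}\mmod$. By (1), $\pi(\tau_kF_iN)$ is a submodule of $\pi(F_iN)\cong F_i\pi N$ lying in $R^{[k]}\mmod$. Hence it embeds in $F_i^{[k]}\pi N$.

Again by (1), $\pi$ induces a linear map $V^{[k]}\to[R^{[k]}\mmod]$. This map preserves weights and commutes with $e_i$, so it commutes with the lowering operators by Lemma \ref{lem:sl2}. Therefore $\pi(\tau_kF_iN)$ and $F_i^{[k]}\pi N$ have the same class, and the embedding is an isomorphism.
\end{proof}

\subsection{Projective objects}
\begin{proof}[Proof of Proposition \ref{prop:proj}]
We induct on the length of $w$, the case of $\VV$ being clear. Let $P\in\Cat^{[k]}$ be projective and closed, and put $X=\tau_kF_iP$. By Corollary \ref{cor:closed}, $X$ is closed, and by Lemma \ref{lem:pi}, $\pi X\cong F_i^{[k]}\pi P$. It remains to show that $X$ is projective. Since $F_iP$ is projective, Lemma \ref{lem:trunc} shows that $X\in\Cat^\Delta$, with sections over $\Omega_k$.

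Lemma \ref{lem:pi} provides a surjection $\pi(F_iP)\to\pi X$. By \eqref{eq:closed} it comes from a morphism $g\colon F_iP\to X$, whose cokernel is then killed by $\pi$. Let $N=\oDelta(\bla)$ with $\varrho(\bla)\in\Omega_k$. By Proposition \ref{prop:socle}, $\Hom(\operatorname{coker}g,N)=0$, so composition with $g$ is injective on $\Hom(X,N)$. Using Lemma \ref{lem:euler} for the last equality, we get
\[\dim\Hom(X,N)\leqslant\dim\Hom(F_iP,N)=\chi(P,E_iN)=\chi(X,N).\]
By Proposition \ref{prop:criterion}, $X$ is projective.
\end{proof}

\begin{Rem}
The map $g$ need not be surjective. For $\g=\sl_2$ and $V=\CC^2\otimes\CC^2$, the weight zero category is the principal block of category $\mathcal{O}$ for $\sl_2$. Here $F\VV$ is the big projective, $\tau_1F\VV$ is the dominant Verma module, and the image of $g$ is its socle.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
For any $\g$-module $U$, the subspace $U\otimes v_k$ generates $U\otimes V_k$ under the $f_i$. This follows by induction from $u\otimes f_iu'=f_i(u\otimes u')-f_iu\otimes u'$. Hence the vectors $x_w$ span $V$. Since the $[P(\bla)]$ are linearly independent, every $P(\bla)$ is a summand of some $X_w$.

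Let $\mathcal{Q}\subset R^\nu\mmod$ be the full subcategory of summands of sums of the $Y_w$. By Proposition \ref{prop:proj} and \eqref{eq:closed}, $\pi$ restricts to an equivalence $\Cat\proj\to\mathcal{Q}$. As $\pi$ is strongly equivariant, the action on $R^\nu\mmod$ preserves $\mathcal{Q}$, and this equivalence is strongly equivariant. The same holds for $\Cat'$, with the same $\mathcal{Q}$. We obtain a strongly equivariant equivalence $\Cat\proj\cong\Cat'\proj$ that takes $X_w$ to its counterpart $X'_w$. Right exact functors and their natural transformations are determined on projectives, so it extends to a strongly equivariant equivalence $\eta\colon\Cat\to\Cat'$.

The map induced by $\eta$ on $V$ fixes every $x_w$, so it is the identity. Thus $\eta L(\bla)$ is a simple object of $\Cat'$ with the same class as $L(\bla)$. By \eqref{eq:lead}, the label of a simple object is the leading term of its class. So $\eta$ preserves labels.
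\end{proof}

\section{Crystals}

\subsection{Main result}
We fix $i\in I$ and omit it from the notation. For $\la\in B(\nu_j)$, let $\eps(\la)$ and $\varphi(\la)$ be the number of times that $\te$ and $\tf$ can be applied to $\la$. The {\bf signature} of $\bla$ is the word
\[(+)^{\varphi(\la_1)}(-)^{\eps(\la_1)}\ \cdots\ (+)^{\varphi(\la_n)}(-)^{\eps(\la_n)}.\]
Cancel adjacent pairs $-+$ repeatedly, until the remaining signs read $+\cdots+-\cdots-$. In the {\bf tensor product crystal}, with the convention of \cite[\S7.1]{LW}, $\te$ acts on the factor containing the leftmost uncancelled $-$, and $\tf$ acts on the factor containing the rightmost uncancelled $+$. The result is $0$ if there is no such sign. On the signature, each operator reverses the sign in question and leaves the cancelled pairs unchanged.

\begin{Thm}\label{thm:crystal}
We have $\te L(\bla)=L(\te\bla)$ and $\tf L(\bla)=L(\tf\bla)$, where $L(0)=0$.
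\end{Thm}

Since $L(\bla)$ has the same weight as $\bla$, this is part (2) of Theorem \ref{thm:main}.

\subsection{Adapted bases}
A {\bf string structure} on a set $B$ is a partition of $B$ into finite linearly ordered strings. For $\la\in B$, let $\la^\circ$ be the top of its string and $\eps(\la)$ its distance from the top. The map $\la\mapsto(\eps(\la),\la^\circ)$ is injective, and it determines the string structure.

Let $e$ be a linear operator on a complex vector space. A basis $(c_\la)_{\la\in B}$ is {\bf adapted} to a string structure if
\[e^{\eps(\la)}c_\la\in\CC^\times c_{\la^\circ}\quad\text{and}\quad e\,c_{\la^\circ}=0\qquad\text{for all }\la\in B.\]
This is a weak form of the notion of perfect basis \cite{BK}. By (A4), the classes of simple objects in a categorical action are adapted to the strings of their crystal. For an adapted basis, $e^m$ takes the $c_\la$ with $\eps(\la)=m$ to linearly independent vectors. Consequently
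\begin{equation}\label{eq:ker}
\ker e^m=\operatorname{span}\{c_\la\mid\eps(\la)<m\}.
\end{equation}

\begin{Lem}\label{lem:rigid}
Let $\preceq$ be a partial order on $B$ in which each element has finitely many predecessors. Let $(c_\la)$ and $(c'_\la)$ be bases, each adapted to some string structure on $B$, such that
\[c'_\la\in\CC^\times c_\la+\textstyle\sum_{\mu\prec\la}\CC c_\mu\qquad\text{for all }\la\in B.\]
Then the two string structures coincide.
\end{Lem}
\begin{proof}
Denote the data of the second structure by $\eps'(\la)$ and $\la^\bullet$. The hypothesis is symmetric in the two bases. Let $m=\eps'(\la)$, and write $c'_\la=\sum a_\mu c_\mu$. Since $e^{m+1}c'_\la=0$, by \eqref{eq:ker} every $\mu$ with $a_\mu\neq0$ has $\eps(\mu)\leqslant m$. In particular $\eps(\la)\leqslant\eps'(\la)$, and by symmetry $\eps=\eps'$.

Now apply $e^m$. This shows that $c'_{\la^\bullet}$ is a combination, with nonzero coefficients, of the distinct vectors $c_{\mu^\circ}$ for which $a_\mu\neq0$ and $\eps(\mu)=m$. One of them is $c_{\la^\circ}$, so $\la^\circ\preceq\la^\bullet$. By symmetry $\la^\circ=\la^\bullet$.
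\end{proof}

\subsection{Proof of the crystal theorem}
Order $\Lambda$ by declaring $\bla'\prec\bla$ if either $\varrho(\bla')<\varrho(\bla)$, or $\varrho(\bla')=\varrho(\bla)$ and $\sum_j\eps(\la'_j)<\sum_j\eps(\la_j)$. Call a basis of $V$ indexed by $\Lambda$ {\bf triangular} if its element labeled $\bla$ lies in $\CC^\times b_\bla+\sum_{\bla'\prec\bla}\CC b_{\bla'}$. By \eqref{eq:lead}, the basis $[L(\bla)]$ is triangular, and it is adapted to the crystal of $\Cat$. By Lemma \ref{lem:rigid}, it suffices to find one triangular basis adapted to the tensor product crystal.

Consider first a single factor $V_j$, and a string in $B(\nu_j)$ with top $\la^\circ$. The vector $b_{\la^\circ}$ is killed by $e$ and has $\sl_2$-weight $d=\varphi(\la^\circ)$. So it generates an irreducible $\sl_2$-module. We identify this module with the homogeneous polynomials of degree $d$ in two variables $z_j^+,z_j^-$, on which $e$ acts by $z_j^+\,\partial/\partial z_j^-$. For $\la$ in this string, put
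\[u_\la=(z_j^+)^{\varphi(\la)}(z_j^-)^{\eps(\la)}\in V_j .\]
This vector has the same $\g$-weight as $b_\la$, and $e^{\eps(\la)}$ takes both of them to nonzero multiples of $b_{\la^\circ}$. By \eqref{eq:ker}, $u_\la$ is a nonzero multiple of $b_\la$ plus a combination of vectors $b_{\la'}$ of the same weight with $\eps(\la')<\eps(\la)$.

It follows that the vectors $u_\bla=u_{\la_1}\otimes\cdots\otimes u_{\la_n}$ form a triangular basis of $V$. Thus $V$ is a direct sum, over $n$-tuples of strings, of spaces of multihomogeneous polynomials in the $z_j^\pm$. On each summand, $e$ acts by the derivation $\sum_jz_j^+\,\partial/\partial z_j^-$.

The monomial $u_\bla$ has one variable for each sign in the signature of $\bla$. A cancelled pair of signs contributes $z_j^-z_l^+$ with $j<l$. Let $p_\bla$ be the polynomial, in the same summand, obtained from $u_\bla$ by replacing each such contribution with the bracket
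\[z_j^-z_l^+-z_j^+z_l^- .\]
The second term of the bracket raises the weight of factor $j$ by $\al$ and lowers that of the later factor $l$ by $\al$, so it moves us strictly down in $\Xi$. Hence $p_\bla\in u_\bla+\bigoplus_{\bmu<\varrho(\bla)}V_\bmu$, and the $p_\bla$ form a triangular basis.

Finally, suppose that the signature of $\bla$ has $m$ uncancelled minus signs. In the tensor product crystal $\eps(\bla)=m$, and the signature of $\bla^\circ$ has the same cancelled pairs, with all its other signs equal to $+$. The derivation $e$ kills every bracket and every $z_j^+$, and it sends $z_j^-$ to $z_j^+$. Therefore
\[e^mp_\bla=m!\,p_{\bla^\circ}\qquad\text{and}\qquad e\,p_{\bla^\circ}=0 .\]
So the basis $p_\bla$ is adapted to the tensor product crystal. This proves Theorem \ref{thm:crystal}, and with it Theorem \ref{thm:main}. \qed

\end{document}
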